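\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Self-dual forms and total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed, oriented four-manifold with an action of a two-torus or a circle. We determine which subspaces of $H^2(X;\R)$ occur as the space of self-dual harmonic forms of an invariant metric. For a torus acting on a simply connected manifold, they are exactly the totally positive subspaces. For a circle acting on a manifold with $b_1=0$, they form an explicit open convex polyhedron. There is no restriction on $b_2^+$ or $b_2^-$. As an application, we decide which equivariant blowups can be made anti-self-dual.
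\end{abstract}

\maketitle

\section{Main results}\label{main}

Let $X$ be a closed, connected, oriented smooth $4$-manifold. A Riemannian metric $g$ splits 2-forms into self-dual (SD) and anti-self-dual (ASD) parts, $\Lambda^2=\Lambda^+\oplus\Lambda^-$. Applied to harmonic forms, this gives
\[
H^2(X;\R)=\cH^+_g\oplus\cH^-_g,\qquad \dim\cH^\pm_g=b_2^\pm .
\]
Write $\Omega$ for the space of maximal subspaces of $H^2(X;\R)$ on which the cup product is positive-definite. The assignment $P(g)=\cH^+_g\in\Omega$ is the \emph{period map}. Suppose that a compact connected group $G$ acts smoothly and effectively on $X$, and set
\[
\Omega_G=\{P(g)\mid g \text{ is $G$-invariant}\}\subset\Omega .
\]
We compute $\Omega_G$ for the torus $T^2=\R^2/\Z^2$ and for the circle $S^1=\R/\Z$.
\smallskip

First let $G=T^2$, and let $X$ be simply connected with $b_2>0$. By Orlik and Raymond \cite{OR}, the orbit space is a polygon with $n=b_2+2$ sides, and the preimages of the sides form a cycle of embedded spheres $S_1,\dots,S_n$. Orient them so that $S_i$ meets $S_{i+1}$ positively for $i<n$. The numbers $x_i=\int_{S_i}a$ determine the class $a$, so we may regard $H^2(X;\R)$ as a subspace of $\R^n$. A $k$-dimensional subspace of $\R^n$ is \emph{totally positive} if all its Pl\"ucker coordinates are non-zero and have the same sign.

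\begin{theorem}\label{t:torus}
A subspace $H\subset H^2(X;\R)$ of dimension $b_2^+$ equals $\cH^+_g$ for some $T^2$-invariant metric $g$ if and only if $H$ is totally positive in $\R^n$.
\end{theorem}

\begin{remark}
If $b_2^+=1$, then $X$ is a toric surface, and $\Omega_{T^2}$ is the set of lines spanned by K\"ahler classes. Theorem \ref{t:torus} says what replaces the K\"ahler cone when $b_2^+>1$.
\end{remark}

Now let $G=S^1$, with generating vector field $\xi$, and assume only that $b_1(X)=0$. Each component $c$ of the fixed set is a point or a sphere. Set $e_c=1/(\alpha\beta)$ if $c$ is a point with weights $(\alpha,\beta)$ in oriented complex coordinates, and $e_c=-c\cdot c$ if $c$ is a sphere. We call an isolated fixed point \emph{positive} or \emph{negative} according to the sign of $e_c$, and define
\[
A=\{\text{positive points and fixed spheres}\},\qquad
B=\{\text{negative points and fixed spheres}\}.
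\]
A \emph{flow} is an array of real numbers $m_{cd}$, indexed by $c\in A$ and $d\in B$ with $c\ne d$, such that
\begin{equation}\label{flow}
\sum_d m_{cd}-\sum_d m_{dc}=e_c\quad\text{for every fixed component $c$.}
\end{equation}
Entries that are not defined are read as zero. A flow is \emph{positive} if all its defined entries are positive. The positive flows form an open convex polyhedron in the affine space of flows.

Represent $a\in H^2(X;\R)$ by an invariant form $\omega$, and write $\iota_\xi\omega=-d\phi$. The function $\phi$ takes a constant value $\phi_c$ on each $c$. Up to a common additive constant, these values depend only on $a$. If $c$ is a sphere, orient it so that $\xi$ rotates its normal planes positively, and put $w_c=\int_c a$. If $c$ is a point, put $w_c=0$. To a flow $m$ we associate the subspace
\begin{equation}\label{Hm}
H_m=\Big\{a\in H^2(X;\R)\ \Big|\ w_d=\sum_c m_{cd}(\phi_c-\phi_d)\ \text{ for every } d\in B\Big\}.
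\end{equation}

\begin{theorem}\label{t:circle}
The map $m\mapsto H_m$ is a homeomorphism from the polyhedron of positive flows onto $\Omega_{S^1}$.
\end{theorem}

\begin{remark}
Suppose the action is free away from $k+1$ positive and $k+1$ negative points; such actions exist on $\#\,k(S^2\times S^2)$. Then $\Omega_{S^1}$ is the set of doubly stochastic $(k+1)\times(k+1)$ matrices with positive entries, that is, the interior of the Birkhoff polytope. In the same coordinates, $\Omega$ consists of the real matrices with unit row and column sums that strictly contract the hyperplane of vectors with zero sum. Thus $\Omega_{S^1}$ is not dense in $\Omega$ when $k\ge2$.
\end{remark}

The starting point of this note is the theorem of Shevchishin and Smirnov \cite{SS1} that, when $b_2^+\le3$, the classes dual to any collection of disjoint $(-1)$-spheres are ASD for some metric. In \cite{SS2} they treat $(-2)$-spheres. In the presence of symmetry, their question has a different answer. By Theorem \ref{t:torus}, if $b_2^+>0$, then no $S_i$ is dual to an ASD form of a $T^2$-invariant metric. For the circle, the answer depends on a sign at the point that is blown up.

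\begin{corollary}\label{c:blowup}
Let $S^1$ act on a closed oriented $4$-manifold $M$ with $b_1=0$ and $b_2^+>0$. Let $X$ be an equivariant blowup of $M$ at some of its isolated fixed points. The classes dual to the exceptional spheres are all ASD for some invariant metric on $X$ if and only if all of these points are negative.
\end{corollary}

More generally, \cite{SS1} asks which line bundles carry a $\mathrm U(1)$-instanton for some metric. For circle-invariant metrics we obtain the following answer.

\begin{corollary}\label{c:instanton}
Let $S^1$ act on $X$ with isolated fixed points, and let $b_1(X)=0$. A non-zero class $a$ is ASD for some invariant metric if and only if the largest and smallest of the values $\phi_c$ occur only at negative points, and
\[
\sum_c e_c\max(\phi_c-t,0)<0\quad\text{whenever}\quad \min_c\phi_c<t<\max_c\phi_c .
\]
\end{corollary}

For metrics without symmetry, the surjectivity of $P$ appears as a conjecture in the work of Katz \cite{Katz}. Scaduto \cite{Sc} proved that $P$ has dense image and that it is surjective when $b_2^+=1$. We do not address that conjecture or the topology of the fibers of $P$. Our theorems show that symmetry imposes inequalities on the periods, and they give the complete list of these inequalities.
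\smallskip

The closest earlier results concern one form at a time. Auroux, Donaldson and Katzarkov \cite{ADK} show that a near-symplectic form is SD for some metric. Gay and Symington \cite{GS} and Kaufman \cite{Kau} describe torus-invariant near-symplectic forms by their moment maps. Here we must make $b_2^+$ forms self-dual at once, although $\Lambda^+$ has rank three.

On the combinatorial side, total positivity is known to govern boundary measurements of planar networks \cite{CIM,Po}. The construction in \S\,\ref{torus} uses the bridge decomposition from that theory. It is modeled on the T-graphs of Kenyon and Sheffield \cite{KS} and on Galashin's correspondence between origami and the amplituhedron \cite{Ga}, in which plane vectors with prescribed winding are paired with a totally non-negative subspace.

\section{Sketch proof of Theorems \ref{t:torus} and \ref{t:circle}}\label{sketch}

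Call a linear space of closed 2-forms \emph{semipositive} if each of its elements satisfies $\omega\wedge\omega\ge0$ at every point. The SD harmonic forms of a metric form such a space. In \S\,\ref{approx} we prove a converse. If every $H$ in an open set is represented by a semipositive space of invariant forms, continuously in $H$, then every such $H$ is the period of an invariant metric. The forms are allowed to vanish or degenerate on open sets, so they can be built by hand.
\smallskip

The restrictions on periods come from the localization formula of \S\,\ref{local}. It implies that, for an SD harmonic form, every component of $\{\phi>t\}$ or $\{\phi<t\}$ contains an element of $A$. For the circle, this maximum principle gives $m_{cd}\ge0$. For the torus, we apply it to a generic circle subgroup. Since $\phi$ then descends to a disk, planarity bounds the number of sign changes in $(x_1,\dots,x_n)$, and the Pl\"ucker coordinates are non-negative. In both cases, a variation of the metric shows that the inequalities are strict.
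\smallskip

It remains to construct semipositive spaces. For the torus, a class $a$ is encoded by a closed plane polygon whose sides have fixed directions and signed lengths $x_i$. An invariant form with $\omega\wedge\omega\ge0$ comes from a filling of this polygon with non-negative Jacobian. We write a totally positive subspace in terms of elementary matrices. Each of them cuts a triangle off all the polygons of that subspace simultaneously, and none of the triangles is negatively oriented.

For the circle, we join $c$ to $d$ by a thin tube in the orbit space, and choose a connection whose curvature has flux $m_{cd}$ through this tube. We then write down forms whose squares are supported over the tubes, where they are non-negative multiples of $m_{cd}(\phi_c-\phi_d)^2$.

\section{An approximation argument}\label{approx}

In this section, $G$ is any compact connected group acting on $X$, and $k=b_2^+$. We use the following standard facts; see \cite{DK}. Every rank three subbundle of $\Lambda^2$ on which the wedge product is positive-definite is the bundle $\Lambda^+$ of a unique metric with a given volume form. Harmonic representatives depend continuously on the metric and the class. A non-zero harmonic form is non-zero on a dense open set. Finally, since $G$ is connected, the harmonic forms of an invariant metric are invariant.

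A \emph{semipositive lift} of $H\subset H^2(X;\R)$ is a linear map sending each $a\in H$ to a smooth invariant closed form $\omega_a$ in the class $a$ with $\omega_a\wedge\omega_a\ge0$.

\begin{lemma}\label{l:lift}
Let $U$ be an open subset of the Grassmannian of $k$-planes in $H^2(X;\R)$. Suppose that each $H\in U$ has a semipositive lift, depending continuously on $H$ in the $C^\infty$-topology. Then $U\subset\Omega_G$.
\end{lemma}

\begin{proof}
The cup product is positive semidefinite on each $H\in U$. Suppose that $0\ne a\in H$ has $a^2=0$, and choose $b$ with $a\cup b<0$. For small $\varepsilon>0$, the class $a+\varepsilon b$ has negative square and lies in a member of $U$, which is impossible. Thus $U\subset\Omega$.

Fix $H_0\in U$ and a closed coordinate ball $Z\subset U$ centered at $H_0$. Choose bases $a_1,\dots,a_k$ of the spaces $H\in Z$, orthonormal for the cup product and continuous in $H$. Let $\omega_1,\dots,\omega_k$ be their lifts. Fix an invariant metric, with inner product $\langle\cdot,\cdot\rangle$, Hodge star $\star_0$ and volume form $\mathrm{vol}$. On $\Lambda^2$, put
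\[
q(\alpha,\beta)=\frac{\alpha\wedge\beta}{\mathrm{vol}}=\langle\alpha,\star_0\beta\rangle,\qquad
K=\sum_i\langle\omega_i,\cdot\rangle\,\omega_i,\qquad
E_\varepsilon=(K+\varepsilon)\star_0 .
\]
For $\varepsilon>0$, the form $q(\alpha,E_\varepsilon\beta)=\langle\star_0\alpha,(K+\varepsilon)\star_0\beta\rangle$ is symmetric and positive-definite. Hence $E_\varepsilon$ is diagonalizable with real non-zero eigenvalues. Its eigenspaces are $q$-orthogonal, and on each of them $q$ has the sign of the eigenvalue. Therefore $\star=\operatorname{sign}(E_\varepsilon)$ is the Hodge star of a metric $g_{H,\varepsilon}$ with volume form $\mathrm{vol}$. This metric is smooth, invariant, and continuous in $H$.

Since $\langle\alpha,\star_0\star\alpha\rangle=q(\alpha,\star\alpha)>0$ for $\alpha\neq0$, we have $\tr(\star\star_0)>0$. It follows that
\[
\sum_i q(\omega_i,\star\omega_i)=\tr(\star K\star_0)\le\tr(\star E_\varepsilon).
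\]
The right-hand side is the sum of the absolute values of the eigenvalues of $E_\varepsilon$. As $\varepsilon\to0$, it converges uniformly on $Z\times X$ to the same sum for $K\star_0$. The non-zero eigenvalues of $K\star_0$ are those of the matrix $q(\omega_i,\omega_j)$, which is positive semidefinite by assumption. The limit is therefore $\sum_i q(\omega_i,\omega_i)$. Taking ASD parts and norms with respect to $g_{H,\varepsilon}$, we get
\[
2\sum_i\|\omega_i^-\|^2_{L^2}=\sum_i\int_X\big(q(\omega_i,\star\omega_i)-q(\omega_i,\omega_i)\big)\,\mathrm{vol}\longrightarrow0
\]
uniformly in $H\in Z$.

The component $a_i^-$ of $a_i$ in $\cH^-_{g_{H,\varepsilon}}$ is the harmonic projection of $\omega_i^-$, so $\sum_i\|a_i^-\|^2\to0$ as well. This sum equals $\sum_j\sinh^2\tau_j$, where the $\tau_j$ are the hyperbolic angles between $H$ and $f_\varepsilon(H)=P(g_{H,\varepsilon})$. Thus the continuous maps $f_\varepsilon\colon Z\to\Omega$ converge uniformly to the inclusion. For small $\varepsilon$, the map $H\mapsto H_0+H-f_\varepsilon(H)$, written in coordinates, sends $Z$ to itself. By Brouwer's theorem it has a fixed point $H$, and then $P(g_{H,\varepsilon})=H_0$.
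\end{proof}

The next lemma is the usual variation formula for periods \cite[\S\,4.3]{DK}, applied to an invariant variation.

\begin{lemma}\label{l:vary}
Let $g$ be an invariant metric and $0\ne a\in\cH_g^+$. Let $\ell$ be a non-zero linear function on $H^2(X;\R)$ that vanishes on $\cH^+_g$. Then there are a path of invariant metrics $g_t$ with $g_0=g$ and a constant $C\ne0$ such that
\[
\ell(a_t)=Ct+o(t)
\]
for every continuous family $a_t\in\cH^+_{g_t}$ with $a_0=a$.
\end{lemma}

\begin{proof}
Let $\omega$ be the harmonic form in the class $a$. The function $\ell$ is the cup product with a non-zero ASD harmonic form $\beta$. Define $\nu\colon\Lambda^+\to\Lambda^-$ by $\nu=\langle\omega,\cdot\rangle\beta$. For small $t$, let $g_t$ have the volume form of $g$, and the graph of $t\nu$ as its bundle of SD forms. These metrics are invariant. The $g_t$-harmonic form $\omega_t$ in the class $a_t$ satisfies $\omega_t^-=t\nu(\omega_t^+)$ with respect to $g$. Hence
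\[
\ell(a_t)=\int_X\omega_t\wedge\beta=-t\int_X\langle\omega,\omega_t^+\rangle|\beta|^2=-t\int_X|\omega|^2|\beta|^2+o(t).
\]
The last integral is positive, because both forms are non-zero on dense open sets.
\end{proof}

\section{Localization formula}\label{local}

Let $S^1$ act on $X$, with $b_1(X)=0$. The fixed set has the same Euler characteristic as $X$, and the sum of its odd Betti numbers is at most that of $X$; see \cite[Ch.\,III, \S\,10]{Br}. It is therefore non-empty and consists of points and spheres, and
\begin{equation}\label{euler}
|A|+|B|=b_2+2 .
\end{equation}
Let $X^\circ$ be its complement. Choose disjoint closed invariant tubular neighborhoods $U_c$ of the fixed components, and put $Y_c=\partial U_c$. A \emph{connection} is an invariant 1-form $\theta$ on $X^\circ$ with $\theta(\xi)=1$. A form is \emph{basic} if it is invariant and annihilated by $\iota_\xi$. For example, $d\theta$ is basic. Every basic 4-form is zero.

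The \emph{flux} at $c$ of a closed basic 2-form $\Psi$ is
\[
\Phi_c(\Psi)=\int_{Y_c}\theta\wedge\Psi .
\]
It does not depend on $\theta$. By Stokes' theorem, it does not depend on the radius of $U_c$ either, and $\sum_c\Phi_c(\Psi)=0$ if $\Psi$ is defined on all of $X^\circ$.

We have $\Phi_c(d\theta)=e_c$. For a sphere, this is the Chern--Weil formula for its normal bundle. For a point with weights $(\alpha,\beta)$, it follows by taking $2\pi\theta=\alpha^{-1}r_1^2\,d\vartheta_1+\beta^{-1}r_2^2\,d\vartheta_2$ on the unit sphere of $\C^2$. In particular, $\sum_c e_c=0$, so $A$ and $B$ are both non-empty.

Part (a) of the next lemma is the Duistermaat--Heckman formula \cite{DH,AB}. We include the proof to fix the signs.

\begin{lemma}\label{l:local}
\emph{(a)} Let $\omega$ be an invariant closed 2-form with $\iota_\xi\omega=-d\phi$. Let $t$ be a regular value of $\phi$, and let $R$ be a component of $\{\phi>t\}$ or $\{\phi<t\}$. Then
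\begin{equation}\label{DH}
\int_R\omega\wedge\omega=\sum_{c\subset R}\big(e_c(\phi_c-t)^2-2w_c(\phi_c-t)\big).
\end{equation}

\emph{(b)} Put $I_c=e_c\phi_c-w_c$. The map $a\mapsto(\phi_c,w_c)$ identifies $H^2(X;\R)$ with the space of arrays that satisfy $\sum_c I_c=0$ and have $w_c=0$ at points, taken modulo adding a constant to all $\phi_c$.

\emph{(c)} We have $b_2^+=|A|-1$. For every $H\in\Omega$, the map $a\mapsto(\phi_c)_{c\in A}$ is an isomorphism from $H$ onto $\R^A/\R$.
\end{lemma}

\begin{proof}
Choose $\theta$ so that on $U_c\setminus c$ it is pulled back from $Y_c$. The form $\Psi=d(\phi\theta)-\omega$ is closed and basic, and $\theta\wedge\Psi=\phi\,\theta\wedge d\theta-\theta\wedge\omega$. Shrinking $U_c$, we find that $\Phi_c(\Psi)=I_c$. In particular, $\sum_c I_c=0$.

For (a), we may assume that $t=0$. On $X^\circ$ we have
\[
\omega\wedge\omega=d\big(\phi^2\,\theta\wedge d\theta-2\phi\,\theta\wedge\Psi\big).
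\]
The primitive vanishes along $\partial R$. Remove the sets $U_c$ from $R$, apply Stokes' theorem, and let the $U_c$ shrink. The result is $\sum_{c\subset R}(2\phi_cI_c-e_c\phi_c^2)$, which is \eqref{DH}.

If $\omega=d\lambda$ with $\lambda$ invariant, we can take $\phi=\lambda(\xi)$, and then all $\phi_c$ and $w_c$ vanish. So the map in (b) is well defined. Formula \eqref{DH} with $R=X$ shows that the cup product factors through this map, which is therefore injective. It is surjective by \eqref{euler}.

If $\phi_c=0$ for all $c\in A$, then \eqref{DH} gives $a^2\le0$. Hence the map in (c) is injective, and $b_2^+\le|A|-1$. In the same way, $b_2^-\le|B|-1$. By \eqref{euler}, both are equalities.
\end{proof}

\begin{lemma}\label{l:max}
Let $\omega$ be a non-zero SD harmonic form of an invariant metric. For every $t$, each component of $\{\phi>t\}$ and each component of $\{\phi<t\}$ contains an element of $A$.
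\end{lemma}

\begin{proof}
Such a component contains a component $R$ of the same kind for a regular value. The left-hand side of \eqref{DH} is positive. If $R$ contained no element of $A$, the right-hand side would be at most zero.
\end{proof}

\section{Proof of Theorem \ref{t:torus}}\label{torus}

Let $k=b_2^+$. There is nothing to prove if $k=0$, so assume $k\ge1$. Note that $n\ge3$.
\smallskip

We use two known results. A subspace is \emph{totally non-negative} if its non-zero Pl\"ucker coordinates have the same sign. Let $\var(x)$ be the number of sign changes in $x\in\R^n$, ignoring zeros. For $1\le i<n$, let $y_i(t)$ be the linear map of $\R^n$ that replaces $x_{i+1}$ by $x_{i+1}+tx_i$. Let $\R^k\subset\R^n$ be the span of the first $k$ basis vectors.
\begin{enumerate}
\item[(GK)] If $\var(x)\le k-1$ for all $x$ in a $k$-plane $H$, then $H$ is totally non-negative. If a $k$-plane $H$ is totally positive, then $\var(z)\ge k$ for all non-zero $z$ in its Euclidean orthogonal complement $H^\perp\subset\R^n$. This is due to Gantmacher and Krein; see \cite[\S\,1]{Karp}.
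\smallskip
\item[(L)] There is a sequence $i_1,\dots,i_r$, with $r=k(n-k)$, such that
\[
(t_1,\dots,t_r)\mapsto y_{i_1}(t_1)\cdots y_{i_r}(t_r)\,\R^k
\]
is a homeomorphism from $\R^r_{>0}$ onto the set of totally positive $k$-planes. This is Lusztig's parametrization; see \cite{Lu,MR,TW}.
\end{enumerate}
Total positivity is preserved by $y_i(t)$ for $t\ge0$, and by the orthogonal map
\begin{equation}\label{shift}
(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,(-1)^{k+1}x_1).
\end{equation}
Both statements are immediate from the action on Pl\"ucker coordinates.

\subsection*{The orbit polygon}
Let $\Sigma=X/T^2$, oriented so that its sides are traversed in the order $1,\dots,n$. The action is free over the interior of $\Sigma$. Continue the sequence $S_i$ periodically to all $i\in\Z$, choosing the orientations so that $S_i$ meets $S_{i+1}$ positively at their common point $p_i$. Let $v_i\in\Z^2$ be the primitive vector whose circle fixes $S_i$ and rotates its normal planes positively.

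Near $p_i$ there are oriented complex coordinates $z_j=r_je^{\sqrt{-1}\,\vartheta_j}$ in which $v_i$ rotates $z_1$ and $v_{i+1}$ rotates $z_2$. The form $dr_1\wedge dr_2$ is positive on $\Sigma$, and $-dr_1\wedge dr_2\wedge d\vartheta_1\wedge d\vartheta_2$ is positive on $X$. Consequently, the bases $(v_i,v_{i+1})$ of $\Z^2$ all have the same orientation. We may assume that $\det(v_i,v_{i+1})=1$.

An invariant closed 2-form $\omega$ has a moment map $\mu\colon X\to\R^2$, defined up to a constant by $\iota_\zeta\omega=-d\det(\zeta,\mu)$ for $\zeta\in\R^2$. It is invariant, so it descends to $\Sigma$. On $S_i$, the function $\det(v_i,\mu)$ is constant, while $\det(v_{i+1},\mu)$ increases by $x_i=\int_{S_i}\omega$ from $p_i$ to $p_{i-1}$. Therefore
\begin{equation}\label{side}
\mu(p_i)-\mu(p_{i-1})=x_iv_i .
\end{equation}

Fix a primitive $\xi\in\Z^2$ that is parallel to no $v_i$. Its circle has the fixed points $p_1,\dots,p_n$, and we apply \S\,\ref{local} to it, with $\phi=\det(\xi,\mu)$. Writing $\phi_i=\phi(p_i)$, we have
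\begin{equation}\label{diff}
\phi_i-\phi_{i-1}=x_i\det(\xi,v_i).
\end{equation}
By Lemma \ref{l:local}(b), the numbers $x_i$ determine the class of $\omega$. By \eqref{side} and a dimension count,
\[
H^2(X;\R)=V:=\Big\{x\in\R^n\ \Big|\ \sum_i x_iv_i=0\Big\},\qquad
V^\perp=\big\{(\det(\zeta,v_i))_i\mid\zeta\in\R^2\big\}.
\]
The weights of $\xi$ at $p_i$ are $\det(\xi,v_{i+1})$ and $-\det(\xi,v_i)$. Thus $p_i$ is positive exactly when $\det(\xi,v_i)$ and $\det(\xi,v_{i+1})$ have opposite signs. There are $k+1$ positive points by Lemma \ref{l:local}(c). It follows that $v_{i+n}=(-1)^{k+1}v_i$, and that
\begin{equation}\label{wind}
\text{the $n$ angles from $v_i$ to $v_{i+1}$ lie in $(0,\pi)$ and add up to $(k+1)\pi$.}
\end{equation}

\subsection*{Periods are totally positive}
Suppose that the values $\phi_1,\dots,\phi_n$ are distinct. Call $p_i$ a \emph{peak} if $\phi_i$ is larger than both $\phi_{i-1}$ and $\phi_{i+1}$, and a \emph{pit} if it is smaller than both.

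\begin{lemma}\label{l:planar}
Let $\omega$ be an SD harmonic form of an invariant metric, and suppose that the values $\phi_1,\dots,\phi_n$ are distinct. Then $\var(x)\le k-1$.
\end{lemma}

\begin{proof}
We regard $\phi$ as a function on the disk $\Sigma$. By Lemma \ref{l:max}, each component of $\{\phi<t\}$ or $\{\phi>t\}$ contains a positive point. Let $\Gamma_t$ be the graph whose vertices are the $p_i$ with $\phi_i<t$. Two vertices are joined if they are cyclically consecutive or lie in the same component of $\{\phi<t\}$. As $t$ increases, $\Gamma_t$ gains vertices and edges. It starts empty and ends connected.

When $t$ passes $\phi_i$, the number of components of $\Gamma_t$ increases by at most one. It does not increase unless $p_i$ is a positive pit. Indeed, a point that is not a pit is joined to a lower neighbor, and a negative point is joined to a lower positive point.

We claim that the number of components decreases if $p_i$ is a negative peak. It suffices to show that $p_{i-1}$ and $p_{i+1}$ lie in different components of $\Gamma_{\phi_i}$. For each edge of $\Gamma_{\phi_i}$ with non-consecutive endpoints, choose a path in $\{\phi<\phi_i\}$ joining them. Choose $t<\phi_i$ larger than the values of $\phi$ on these paths and at the vertices of $\Gamma_{\phi_i}$. There is a path $\gamma$ in $\{\phi>t\}$ from $p_i$ to a positive point $p_j\neq p_i$. Neither endpoint is a vertex of $\Gamma_{\phi_i}$. The two endpoints divide $\partial\Sigma$ into two arcs, one containing $p_{i-1}$ and the other $p_{i+1}$. An edge of $\Gamma_{\phi_i}$ between these arcs would have non-consecutive endpoints, and its path would have to meet $\gamma$. This is excluded by the choice of $t$, and the claim follows.

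Thus there are more positive pits than negative peaks. Replacing $\phi$ by $-\phi$, we see that there are more positive peaks than negative pits. If $N_+$ and $N_-$ denote the numbers of positive and negative points that are peaks or pits, then $N_+\ge N_-+2$.

Now use \eqref{diff}. At a negative point, $x_ix_{i+1}<0$ exactly when $p_i$ is a peak or a pit. At a positive point, $x_ix_{i+1}<0$ exactly when it is neither. Hence
\[
\var(x)\le N_-+(k+1-N_+)\le k-1 .\qedhere
\]
\end{proof}

For $0\le i<j<n$, the linear function $\phi_j-\phi_i$ is non-zero on $V$. Otherwise, by \eqref{diff}, there would be a $\zeta$ such that $\det(\zeta,v_l)$ equals $\det(\xi,v_l)$ for $i<l\le j$ and vanishes for the other $l\in\{1,\dots,n\}$. This forces $\zeta=\xi$ if $j-i\ge2$ and $\zeta=0$ if $j-i=1$, and both are impossible.

By Lemma \ref{l:vary}, these finitely many functions are all non-zero on $\cH^+_g$ for a dense open set of invariant metrics. So Lemma \ref{l:planar} applies to a dense set of pairs $(g,x)$ with $x\in\cH^+_g$. The condition $\var(x)\le k-1$ is closed, so it holds for all pairs. By (GK), $\cH_g^+$ is totally non-negative for every invariant $g$.
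\smallskip

Suppose that some Pl\"ucker coordinate of $H=\cH^+_g$ vanishes. Any two $k$-element sets are related by a sequence of single exchanges. We can therefore find a $(k-1)$-element set $J$ and indices $i,j\notin J$ such that the Pl\"ucker coordinates of $H$ satisfy $\Delta_{J\cup i}=0$ and $\Delta_{J\cup j}\ne0$. Then some function $\ell=x_i-\sum_{l\in J}c_lx_l$ vanishes on $H$.

By \eqref{wind}, a non-zero vector of $V^\perp$ has at least $k+1$ non-zero entries. Hence $\ell$ is non-zero on $V$. For metrics near $g$, consider the SD class with $x_j=1$ and $x_l=0$ for all $l\in J$. On this class, $\ell$ equals $\Delta_{J\cup i}/\Delta_{J\cup j}$ up to a fixed sign. By Lemma \ref{l:vary}, this ratio takes both signs on invariant metrics, which contradicts total non-negativity. Thus $H$ is totally positive.

\subsection*{Totally positive subspaces are periods}
Let $H\subset V$ be totally positive, and write $H=y_{i_1}(t_1)\cdots y_{i_r}(t_r)\R^k$ as in (L). Start from $x^0=x\in H$ and $v^0=(v_1,\dots,v_n)$. For $j=1,\dots,r$, obtain $(x^j,v^j)$ from $(x^{j-1},v^{j-1})$ by the substitution
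\begin{equation}\label{cut}
x_{i+1}\mapsto x_{i+1}-t_jx_i,\qquad v_i\mapsto v_i+t_jv_{i+1},\qquad\text{where } i=i_j .
\end{equation}
This preserves the relation $\sum_l x_lv_l=0$. As $x$ ranges over $H$, the vector $x^r$ ranges over $\R^k$. So $x^r_l=0$ for $l>k$, and $v^r_l=0$ for $l\le k$.

\begin{lemma}\label{l:det}
We have $\det(v^j_l,v^j_{l+1})\ge0$ for all $j$ and all $1\le l<n$.
\end{lemma}

\begin{proof}
By (L), there are totally positive subspaces $L$ arbitrarily close to $\R^k$. Put $\tilde H=y_{i_1}(t_1)\cdots y_{i_r}(t_r)L$. Projecting the two coordinate rows of $v$ to $\tilde H^\perp$, we obtain a sequence $\tilde v$ close to $v$ with $\sum_l x_l\tilde v_l=0$ for all $x\in\tilde H$. Extend it by $\tilde v_{l+n}=(-1)^{k+1}\tilde v_l$. It satisfies \eqref{wind}. We show that \eqref{wind} persists when the substitutions \eqref{cut} are applied to $(\tilde H,\tilde v)$. The lemma then follows by letting $L\to\R^k$.

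Perform each substitution gradually, letting its parameter grow from $0$ to $t_j$. Denote the current pair again by $(\tilde H,\tilde v)$. At every moment, $\tilde H$ is the image of $L$ under a product of maps $y_l(t)$ with $t\ge0$, so it is totally positive. During the substitution with index $i$, the angle from $\tilde v_i$ to $\tilde v_{i+1}$ decreases and stays positive. The angle from $\tilde v_{i-1}$ to $\tilde v_i$ increases by the same amount. So \eqref{wind} can fail only if the latter angle reaches $\pi$.

At the first such moment, put $z_l=\det(\tilde v_{i-1},\tilde v_l)$. Then $(z_1,\dots,z_n)$ is a non-zero vector of $\tilde H^\perp$, and $z_{i-1}=z_i=0$. Measured from $\tilde v_{i-1}$, the arguments of $\tilde v_{i+1},\dots,\tilde v_{i+n-2}$ increase and lie in the open interval $(\pi,(k+1)\pi)$. This interval contains $k-1$ multiples of $\pi$, so
\[
\var(z_{i-1},z_i,\dots,z_{i+n-2})\le k-1 .
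\]
This vector is orthogonal to the image of $\tilde H$ under a power of \eqref{shift}. That image is totally positive, which contradicts (GK).
\end{proof}

For $x\in H$, define a map $M\colon(\R/n\Z)\times[0,r]\to\R^2$ by setting
\[
M(l,j)=x^j_1v^j_1+\dots+x^j_lv^j_l\qquad(0\le l\le n)
\]
at integer points and interpolating bilinearly on each unit square. It depends linearly on $x$, and $M(\cdot,r)=0$.

We compute its Jacobian on the strip between $j-1$ and $j$. Write $i=i_j$, and omit the superscript $j-1$. Only the vertex $M(i,\cdot)$ moves, and it moves by $t_jx_iv_{i+1}$. On the square over $[i-1,i]$, with coordinates $(u,s)\in[0,1]^2$, we have
\[
\partial_uM=x_i(v_i+st_jv_{i+1}),\qquad \partial_sM=ut_jx_iv_{i+1}.
\]
The Jacobian there is $ut_jx_i^2\det(v_i,v_{i+1})$, which is non-negative by Lemma \ref{l:det}. On the square over $[i,i+1]$, both derivatives are multiples of $v_{i+1}$. On the other squares, $\partial_sM=0$. So the Jacobian is non-negative everywhere. Reparametrize each variable by a smooth non-decreasing function that equals $l$ near each integer $l$. This makes $M$ smooth and keeps the Jacobian non-negative.

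Next choose polar coordinates on $\Sigma$, adapted to its sides. By this we mean smooth functions $s\colon\Sigma\to[0,r]$ and $u\colon\Sigma\setminus\{o\}\to\R/n\Z$, where $o$ is an interior point, such that:
\begin{itemize}
\item $s=0$ near $\partial\Sigma$, $s=r$ near $o$, and $du\wedge ds\ge0$;
\item $u=i$ near $p_i$, and $u\in[i-1,i]$ near the $i$th side.
\end{itemize}
Put $\mu=M(u,s)$, extended by zero at $o$. This is a smooth invariant map on $X$.

Over the interior of $\Sigma$, choose a $T^2$-connection $\theta=(\theta^1,\theta^2)$ such that the 1-form $\det(\theta,v_i)$ extends smoothly across $S_i\setminus\{p_{i-1},p_i\}$. Near an orbit in that set, $X$ is $\C\times S^1\times\R$, with $v_i$ and $v_{i+1}$ rotating the first two factors, and the product connection has this property. An invariant partition of unity gives a global choice. Define
\[
\omega=d\mu^2\wedge\theta^1-d\mu^1\wedge\theta^2 .
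\]
This form is closed, because $d\omega$ is pulled back from a 3-form on $\Sigma$. It vanishes near the points $p_i$. Near $S_i$ we have $d\mu=v_i\,dh$ for a smooth function $h$, so $\omega=dh\wedge\det(\theta,v_i)$. Hence $\omega$ is smooth on $X$.

The moment map of $\omega$ is $\mu$, so by \eqref{side} its class is $x$. Finally,
\[
\omega\wedge\omega=-2\,d\mu^1\wedge d\mu^2\wedge\theta^1\wedge\theta^2\ge0,
\]
since $d\mu^1\wedge d\mu^2\ge0$ on $\Sigma$. Thus $x\mapsto\omega$ is a semipositive lift of $H$. By (L), it depends continuously on $H$. Total positivity is an open condition, so Lemma \ref{l:lift} shows that $H\in\Omega_{T^2}$. \qed

\section{Proof of Theorem \ref{t:circle}}\label{circle}

\subsection*{Flows as coordinates}
Let $\mathcal U$ be the set of $b_2^+$-planes in $H^2(X;\R)$ that map isomorphically onto $\R^A/\R$. It is open, and it contains $\Omega$ by Lemma \ref{l:local}(c). We first check that $m\mapsto H_m$ is a homeomorphism from the space of all flows onto $\mathcal U$.

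Given a flow $m$ and numbers $(\phi_c)_{c\in A}$, the equations \eqref{Hm} determine $\phi_d$ at the negative points and $w_d$ at the spheres. The relation $\sum_cI_c=0$ holds, since by \eqref{flow}
\[
\sum_ce_c\phi_c=\sum_{c,d}m_{cd}(\phi_c-\phi_d)=\sum_dw_d .
\]
So $H_m\in\mathcal U$.

Conversely, let $H\in\mathcal U$. For $c\in A$, let $a^c\in H$ be the class whose function $\phi$, suitably normalized, is $1$ at $c$ and $0$ at the other elements of $A$. With this normalization, put
\begin{equation}\label{entries}
m_{cd}=-I_d(a^c)=
\begin{cases}
|e_d|\,\phi_d(a^c)&\text{if $d$ is a negative point,}\\
w_d(a^c)&\text{if $d\ne c$ is a sphere.}
\end{cases}
\end{equation}
The relation $\sum_dI_d(a^c)=0$ gives $I_c(a^c)=\sum_dm_{cd}$. By linearity, for all $a\in H$, any normalization of $\phi$, and every fixed component $d$,
\[
I_d=\phi_d\sum_{c}m_{dc}-\sum_cm_{cd}\phi_c .
\]
Taking $a=0$ and $\phi=1$ gives \eqref{flow}, and the last display then becomes \eqref{Hm}. Thus $H=H_m$. Formula \eqref{entries} recovers $m$ continuously from $H_m$, as required.

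\subsection*{Periods give positive flows}
Let $g$ be invariant, with $\cH^+_g=H_m$. If $|A|=1$ or $|B|=1$, then by \eqref{flow} each entry of $m$ equals $|e_c|$ for an isolated fixed point $c$, and so it is positive. Assume now that $|A|,|B|\ge2$.

Fix $c\in A$. Let $\omega$ be the harmonic form in the non-zero class $a^c$, with $\phi$ normalized as above. The set $\{\phi<0\}$ contains no element of $A$, so it is empty by Lemma \ref{l:max}. Hence $m_{cd}\ge0$ when $d$ is a point.

Let $d\ne c$ be a sphere. At a point of $d$, the restriction of $\omega$ to the normal plane is some multiple $f$ of the area form. Along this plane, $\phi=\pi f\rho^2+o(\rho^2)$, where $\rho$ is the distance to $d$. Since $\phi\ge0$, we get $f\ge0$. By self-duality, the restriction of $\omega$ to the tangent plane of $d$ is also $f$ times the area form. Hence $m_{cd}=\int_d\omega\ge0$.

Suppose that $m_{cd}=0$. The linear function
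\[
\ell=w_d-\sum_{c'}m_{c'd}(\phi_{c'}-\phi_d)
\]
vanishes on $H_m$. On the classes with $\phi|_A=0$, it equals $-I_d$. For such classes, the numbers $I_{d'}$ with $d'\in B$ are arbitrary subject to having zero sum. Since $|B|\ge2$, we conclude that $\ell\ne0$. For any other flow $m'$, the value of $\ell$ on the class $a^c$ of $H_{m'}$ is $m'_{cd}-m_{cd}=m'_{cd}$. By Lemma \ref{l:vary}, this entry is negative for some invariant metric, contrary to what we have just proved. So $m$ is positive.

\subsection*{Positive flows give periods}
We need the following observation: a closed basic 2-form on $X^\circ$, or on $U_c\setminus c$, with zero fluxes is the differential of a basic 1-form. Indeed, basic forms compute the real cohomology of the orbit space. The orbit space of $U_c\setminus c$ retracts to a 2-sphere, and the flux detects its top cohomology. The orbit space of $X^\circ$ retracts to a compact oriented topological 3-manifold $Q$ bounded by these spheres. Since $X/S^1$ is obtained from $Q$ by attaching balls and collars,
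\[
H^2(Q,\partial Q;\R)\cong H_1(Q;\R)\cong H_1(X/S^1;\R).
\]
The last group vanishes, because the orbit map is surjective on fundamental groups. So $H^2(Q;\R)$ injects into $H^2(\partial Q;\R)$, which proves the observation.
\smallskip

The free orbits form a connected 3-manifold. For each pair $c\in A$, $d\in B$ with $c\ne d$, choose in it a tube $D^2\times\R$ running from $c$ to $d$. We take the tubes to be disjoint, radial inside $U_c$ and $U_d$, and disjoint from the other neighborhoods. Let $F_{cd}$ be the closed basic form on $X^\circ$ obtained by pulling back a bump form on $D^2$, normalized so that
\[
\Phi_c(F_{cd})=1,\qquad\Phi_d(F_{cd})=-1 .
\]
Let $f$ be a smooth non-decreasing function of the $\R$-coordinate of the tube, equal to $0$ near $U_c$ and to $1$ near $U_d$. Since $Y_c$ is oriented as the boundary of $U_c$, for any connection $\theta$ we have
\begin{equation}\label{sign}
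df\wedge\theta\wedge F_{cd}\ge0 .
\end{equation}
Choose smooth invariant functions $h_c$ on $X$, one for each fixed component, as follows. The function $h_c$ equals $1$ on $U_c$ and $0$ on the other neighborhoods. Over the tube from $c$ to $d$, we have $h_c=1-f$ and $h_d=f$, and the remaining functions vanish. None of these choices involves a flow.

Now let $m$ be a positive flow, and put $F=\sum m_{cd}F_{cd}$. By \eqref{flow}, $F$ has the same fluxes as the curvature of a connection. By the observation, there is a connection $\theta$ with $d\theta=F$. Given $a\in H_m$, normalize the numbers $\phi_c$ to have zero sum, and set
\[
\phi=\sum_c\phi_ch_c,\qquad
\omega'=d(\phi\theta)-\sum_{c,d}m_{cd}\phi_cF_{cd}
=d\phi\wedge\theta+\sum_{c,d}m_{cd}(\phi-\phi_c)F_{cd}.
\]
This is a closed invariant form on $X^\circ$ with $\iota_\xi\omega'=-d\phi$. Its square vanishes away from the tubes. Over the tube from $c$ to $d$, we have $\phi-\phi_c=(\phi_d-\phi_c)f$, so by \eqref{sign}
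\[
\omega'\wedge\omega'=2m_{cd}(\phi_d-\phi_c)^2\,f\,df\wedge\theta\wedge F_{cd}\ge0 .
\]

It remains to correct $\omega'$ near the fixed set. On $U_d\setminus d$, for any fixed component $d$, it is basic and has flux $\sum_cm_{cd}(\phi_c-\phi_d)=w_d$. If $d$ is a sphere, let $\sigma_d$ be the pullback to $U_d$ of an area form of total area $1$. If $d$ is a point, let $\sigma_d=0$. By the observation, $\omega'=w_d\sigma_d+d\lambda_d$ on $U_d\setminus d$ for a basic 1-form $\lambda_d$. Replace $\omega'$ there by
\[
w_d\sigma_d+d(\chi\lambda_d),
\]
where $\chi$ is a fixed invariant cutoff function equal to $0$ near $d$ and to $1$ near $Y_d$. The new form is basic on $U_d$, so its square is zero there.

We have obtained a smooth closed invariant form $\omega$ on $X$ with $\omega\wedge\omega\ge0$. It has the same numbers $\phi_c$ and $w_c$ as $a$, so it represents $a$ by Lemma \ref{l:local}(b). Each use of the observation involved forms from a fixed finite-dimensional space, on which we choose primitives linearly. Then $a\mapsto\omega$ is a semipositive lift of $H_m$ that depends continuously on $m$. By Lemma \ref{l:lift}, $H_m\in\Omega_{S^1}$. \qed

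\begin{proof}[Proof of Corollary \ref{c:blowup}]
Blowing up a point with weights $(\alpha,\beta)$ produces a fixed exceptional sphere if $\alpha=\beta$. Otherwise, the exceptional sphere contains two fixed points, with weights $(\alpha,\beta-\alpha)$ and $(\alpha-\beta,\beta)$. The integral of a class over the sphere is then a fixed non-zero multiple of the difference of the values of $\phi$ at these points.

If $\alpha\beta<0$, both new points $d,d'$ are negative. A positive flow exists by Theorem \ref{t:circle}. For each $c$, redistribute the sum $m_{cd}+m_{cd'}$ between its two terms in the ratio $e_d:e_{d'}$. The result is a positive flow $m$ for which $\phi_d=\phi_{d'}$ on $H_m$. This can be done for all such spheres at once.

If $\alpha\beta>0$, the exceptional sphere $E$ is either fixed or contains a positive point $c$ and a negative point $d$. Let $m$ be any positive flow, and recall that $|A|\ge2$. In the first case, $\int_Ea^c=m_{cE}>0$ for any $c\in A$ other than $E$. In the second case, the class $a^c$ has $\phi_c=1$ and $\phi_d=m_{cd}/|e_d|<1$. In neither case is the class dual to $E$ orthogonal to $H_m$.
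\end{proof}

\begin{proof}[Proof of Corollary \ref{c:instanton}]
Reversing the orientation changes the signs of the $e_c$ and exchanges SD with ASD. We prove the statement in that form: $a$ is SD for some invariant metric if and only if the extreme values occur only in $A$ and the sum in the corollary is positive.

Let $0\ne a\in H_m$ with $m$ positive. By \eqref{Hm}, each $\phi_d$ with $d\in B$ is an average, with positive weights, of the values $\phi_c$ with $c\in A$. These values are not all equal, so the extreme values occur only in $A$. For $\psi(s)=\max(s-t,0)$, with $t$ strictly between the extreme values, Jensen's inequality gives
\[
\sum_ce_c\psi(\phi_c)=\sum_{c,d}m_{cd}\big(\psi(\phi_c)-\psi(\phi_d)\big)>0 .
\]

Conversely, assume the two conditions. Put $e=\sum_{c\in A}e_c=\sum_{d\in B}|e_d|$. Since $\sum_cI_c=0$, we can normalize $\phi$ so that $\sum_{c\in A}e_c\phi_c=\sum_{d\in B}|e_d|\phi_d=0$. For some $\kappa>1$ and all $t\in\R$, we have
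\[
\sum_{c\in A}e_c\max(\phi_c-t,0)\ge\sum_{d\in B}|e_d|\max(\kappa\phi_d-t,0).
\]
To see this, take a compact subinterval of $(\min\phi_c,\max\phi_c)$ whose interior contains all $\phi_d$ with $d\in B$. For $\kappa$ near $1$, the inequality holds on this subinterval by continuity. Outside it, the right-hand side is $0$ or $-et$, and the inequality is clear.

This inequality says that the two weighted sets of numbers, which have equal mass and mean, are in convex order. By the theorem of Hardy--Littlewood--P\'olya and Blackwell \cite{Bl}, they admit a martingale coupling. That is, there is a flow $m'$ with non-negative entries such that $\sum_cm'_{cd}\phi_c=\kappa|e_d|\phi_d$ for all $d\in B$. Then
\[
m_{cd}=\kappa^{-1}m'_{cd}+(1-\kappa^{-1})\,e_c|e_d|/e
\]
is a positive flow with $a\in H_m$, and Theorem \ref{t:circle} applies.
\end{proof}

\end{document}
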